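\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\loc}{{\rm loc}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}

\title{\bf On the asymptotic stability of solitons \\
for the cubic and quintic discrete Schr\"{o}dinger equations \\ in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
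\maketitle

\begin{abstract}
We study the long-time dynamics near solitons of the one-dimensional discrete nonlinear
Schr\"odinger equation
$$
i\dot u=(-\De+V)u-g(|u|^2)u,\qquad g(0)=0,
$$
for an arbitrary smooth $g$. Asymptotic stability was previously known only for
nonlinearities of degree larger than $13/2$. If $g'(0)=0$, which includes the quintic
equation, we prove that every small localized perturbation of a generic soliton disperses
and scatters. If $g'(0)\neq0$, which includes the cubic equation, we prove asymptotic
stability on a set of perturbations of real codimension four, with the decay
$$
\|u(t)-e^{i\theta(t)}\phi_{\om_+}\|_{l^\infty}\lesssim t^{-1/2}
$$
and with a logarithmic phase correction in the radiation. The four conditions are necessary
for this rate. The spectral assumptions are verified for the single-humped solitons of large
frequency when $V=0$, and for the small solitons of a generic potential with one eigenvalue.
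\end{abstract}

\section{Introduction}

The subject of this paper is the discrete nonlinear Schr\"odinger (DNLS) equation
\begin{equation}
\label{dnls}
i\dot u=(-\De+V)u-N(u),\qquad (\De u)_n=u_{n+1}+u_{n-1}-2u_n,\quad N(u)=g(|u|^2)u,
\end{equation}
on $\mathbb Z$. The potential $V$ is real and exponentially decaying, possibly zero. The
function $g$ is real and smooth with $g(0)=0$, and we put $\gamma=g'(0)$. With
$\jap n=(1+n^2)^{1/2}$, the weighted spaces $l^p_\si$ carry the norms
$\|u\|_{l^p_\si}=\|\jap n^\si u\|_{l^p}$, and $B(\si,\si')$ stands for the bounded operators
$l^2_\si\to l^2_{\si'}$. Since the $l^2$ norm is conserved, \eqref{dnls} is globally well
posed in $l^1_1$. A soliton is a solution $e^{i\om t}\phi_\om$ with $\om>0$ and a real,
exponentially decaying $\phi_\om\ne0$.

Dispersive estimates for $-\De+V$ were developed in \cite{SK,KKK,PS}. Pelinovsky and Stefanov
\cite{PS} named the asymptotic stability of single-humped DNLS solitons as the purpose of this
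theory. For $N(u)=\pm|u|^{2p}u$, asymptotic stability of small solitons trapped by a potential
was then proved for $p\ge3$ by Kevrekidis, Pelinovsky and Stefanov \cite{KPS} and by Cuccagna
and Tarulli \cite{CT}. Mizumachi and Pelinovsky \cite{MP} lowered the bound to $p>2.75$ for
localized perturbations. Maeda and Yoneda \cite{MY} treated large solitons of the septic
equation without potential; see Bambusi \cite{Bam} for a related result on breathers. The
quintic equation $p=2$ and the cubic equation $p=1$, which is the one used in optics and for
Bose--Einstein condensates, have remained open.

On the real line, cubic terms can be handled \cite{CG,LL,Li}. The lattice has an additional
obstruction. The symbol $E(k)=2-2\cos k$ has inflection points at $k=\pm\frac\pi2$, so that
free waves decay only like $t^{-1/3}$ near the fronts $n=\pm2t$. Even without a soliton, decay
of small $l^1$ solutions is obtained in \cite{MiPa} only for nonlinearities of degree larger
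than four. For the cubic equation the effective potential $|u|^2\sim t^{-2/3}$ is far from
being integrable in time. This difficulty is absent from the Ablowitz--Ladik equation, studied
without inverse scattering by Stewart \cite{St}, because its nonlinearity vanishes at
$k=\pm\frac\pi2$.

We prove two results for solitons without internal modes and resonances.
\begin{itemize}
\item If $\gamma=0$, then every solution which starts close to the soliton in $l^1_1$ splits
into a soliton and a free wave as $t\to\infty$ (Theorem \ref{th:1}).
\item If $\gamma\ne0$, then every small perturbation in an explicit subspace of real
codimension four can be corrected, quadratically and in four fixed directions, so that the
solution converges to a soliton in $l^\infty$ at the rate $t^{-1/2}$, and the radiation
undergoes modified scattering. Conversely, all small perturbations with this rate of decay are
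tangent to that subspace (Theorem \ref{th:2}).
\end{itemize}
In particular, the results hold without any further hypothesis for the single-humped solitons
of large frequency of $i\dot u+\De u+|u|^4u=0$ and $i\dot u+\De u+|u|^2u=0$, respectively. We
do not determine the fate of the remaining perturbations in the cubic case.

The four conditions say that the outgoing radiation vanishes at $k=\pm\frac\pi2$. They resemble
the zero mean condition of Hayashi and Naumkin for the modified KdV equation \cite{HN2}, but no
conservation law preserves them here. We impose them at a final time by a degree argument, in
the spirit of \cite{CMM}. We also use modulation theory as in \cite{BP}, the weighted norms of
\cite{HN}, and the method of space-time resonances \cite{GMS,GPR}. The usual weighted norm is
critical at the fronts and cannot absorb the slow growth caused by a cubic term. The main step
of the proof is to propagate a small gain in this norm at $k=\pm\frac\pi2$. For this we
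integrate the linearized nonlinearity in the sense of Young \cite{Young}; integrals of this kind
were applied to dispersive equations by Gubinelli \cite{Gub}. The soliton is removed by two
intertwining operators, which are variants of the distorted Fourier transform.

We write $\|u\|_\loc=\sup_n\jap n^{-2}|u_n|$, and $\cO(x)$ denotes a sequence bounded by
$Cxe^{-c|n|}$. The positive constants $c,C$, and those implied by $\lesssim$, may depend on the
equation and on the soliton. Sums over the scales $\mu,\nu,\nu',M,\si$ are dyadic.

Section 2 collects properties of the free propagator. The linearization at the soliton is
analyzed in Section 3, and the nonlinear term in Section 4. The two theorems are stated and
proved in Section 5. Appendices A, B, and C contain the verification of the spectral
assumptions and two technical proofs.

\section{Properties of the free propagator}

Let $\hat u(k)=\sum_nu_ne^{-ikn}$, and let $m(D)$ be the Fourier multiplier with symbol $m$. Let
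$(\cR u)_n=u_{-n}$, let $\chi_+$ and $\chi_-$ be the indicator functions of $n\ge0$ and $n<0$,
and put
$$
L=\pa_t-i\De,\qquad (Ju)_n=\big((n-tE'(D))u\big)_n=nu_n+it(u_{n+1}-u_{n-1}).
$$
We call $f=e^{itE}\hat u$ the profile of $u$. The profiles of $Lu$ and $Ju$ are $\pa_tf$ and
$i\pa_kf$, so $L$ and $J$ commute. We always take $t\ge1$ and fix
$$
a=\tfrac1{20},\qquad \de=\tfrac14ac_0,\qquad \rho_t(k)=|\cos k|+t^{-1/3},
$$
where $c_0\in(0,\frac1{12}]$ is an absolute constant chosen in Lemma \ref{le:ode}. The gain at the
inflection points is measured by the norm
$$
\|u\|_Y=\sup_{0<\ka\le1}\ka^{-2a}\|\hat u\|_{L^2(|\cos k|\le\ka)} .
$$
The following five properties will be used.

\begin{enumerate}
\item We have $\|u\|_{l^2}\lesssim\|u\|_Y\lesssim\|\hat u\|_{L^4}\lesssim\|u\|_{l^1}$. Bounded
multipliers and $\cR$ are bounded on $Y$, and so are $\chi_\pm$. Indeed, $\chi_\pm$ acts on
$\hat u$ as an $L^2$ projection with kernel $O(|k-k'|^{-1})$. The part of $\hat u$ on
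$|\cos k|\sim\nu\gg\ka$ therefore contributes $O((\ka/\nu)^{1/2}\nu^{2a}\|u\|_Y)$ to the $L^2$ norm on
$|\cos k|\le\ka$, and these terms sum to $O(\ka^{2a}\|u\|_Y)$.

\item If $|\cos k|\sim\mu$ on an interval $I$, then
\begin{equation}
\label{vdc}
\Big|\int_Ie^{i(nk-tE(k))}f(k)\,dk\Big|\lesssim(t\mu)^{-1/2}\|f\|_{L^\infty(I)}
+(t\mu)^{-3/4}\|f'\|_{L^2(I)} .
\end{equation}
To see this, let $k_0$ minimize $|n-tE'|$ on $I$ and write $f(k)=f(k_0)+\int_{k_0}^kf'$. By the
van der Corput lemma \cite{Stein}, the integral of the exponential over a subinterval at distance
$r$ from $k_0$ is $O(\min\{(t\mu)^{-1/2},(t\mu r)^{-1}\})$. The Fubini theorem and the
Cauchy--Schwarz inequality give \eqref{vdc}.

\item Let $\Pi_\mu$ be a smooth Fourier cutoff to $|\cos k|\lesssim\mu$, where
$t^{-1/3}\le\mu\le1$ and $\Pi_1=I$. If
\begin{equation}
\label{H}
|\hat u|\le\ve\rho_t^{1/2+a},\qquad\|Ju\|_Y\le\ve t^\de,
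\end{equation}
then
\begin{equation}
\label{basic}
\|\Pi_\mu u\|_{l^\infty}\lesssim\ve\mu^at^{-1/2},\quad
\|\Pi_\mu u\|_{l^2}\lesssim\ve\mu^{1+a},\quad
\|\Pi_\mu Ju\|_{l^2}\lesssim\ve\mu^{2a}t^\de .
\end{equation}
Only the first bound needs a proof. On $|\cos k|\lesssim t^{-1/3}$ we integrate $|\hat u|$. On
the other dyadic pieces we use \eqref{vdc} and $\mu^at^\de\le(t\mu^3)^\de$.

\item Incoming waves are small: if $u=\chi_\pm u$, then
\begin{equation}
\label{incoming}
|\hat u(k)|\lesssim t^{-1/5}(\|u\|_{l^2}+\|Ju\|_{l^2})\qquad\mbox{for }\mp k\in[0,\pi].
\end{equation}
Let, say, $u=\chi_-u$ and $r=t^{-2/5}$. Take a bump function $\varphi$ of integral one and width
$r$, supported in $[r,\pi-r]$ within distance $O(r)$ of $k$. Then
$|f(k)-\int f\varphi|\lesssim r^{1/2}\|f'\|_{L^2}$. For $n<0$, three integrations by parts give
$|\int e^{i(tE-nk)}\varphi|\lesssim r^{-3}(tr+|n|)^{-3}$. Hence
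$|\int f\varphi|\lesssim t^{-3/10}\|u\|_{l^2}$.

\item If $t\|u\|_\loc+\|Ju\|_{l^2}\lesssim\ve t^\de$ and $\|u\|_{l^\infty}\lesssim\ve t^{-1/2}$, then
\begin{equation}
\label{near}
|u_n|\lesssim\ve t^{-1+\de}\mu^{-1/2}\jap{\mu n}^2\qquad\mbox{for all }t^{-1/3}\le\mu\le1 .
\end{equation}
For $|n|\ge\sqrt t$ this follows from the $l^\infty$ bound. For $|n|\le\sqrt t$, iteration of
$|u_{n\pm1}|\le|u_{n\mp1}|+t^{-1}(|nu_n|+|(Ju)_n|)$ gives
$|u_n|\lesssim\ve t^{-1+\de}\jap n^{1/2}$.
\end{enumerate}

\section{Linearization at the soliton}

Let $\phi_\om$ be a branch of solitons, $(-\De+V+\om)\phi_\om=N(\phi_\om)$, which depends smoothly
on $\om$ near $\om_0>0$ in an exponentially weighted space. The linearized operator is
$$
\cH=\si_3(-\De+\om)+\cV,\qquad
\cV=\big(V-g(\phi_\om^2)\big)\si_3-g'(\phi_\om^2)\phi_\om^2
\begin{pmatrix}1&1\\-1&-1\end{pmatrix},
$$
where $\si_j$ are the Pauli matrices. Its essential spectrum consists of the two bands
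$\pm[\om,\om+4]$. We have $\si_1\cH\si_1=-\cH$ and $\si_3\cH\si_3=\cH^*$, and the generalized
kernel of $\cH$ contains $(\phi_\om,-\phi_\om)$ and $(\pa_\om\phi_\om,\pa_\om\phi_\om)$.

\begin{definition}
\label{def:generic}
The soliton $\phi_{\om_0}$ is called generic if the following holds at $\om=\om_0$:
$\pa_\om\|\phi_\om\|_{l^2}^2\ne0$; the only spectrum of $\cH$ outside the bands is the eigenvalue $0$,
of algebraic multiplicity two; and, for some $\si$, the resolvent $(\cH-\la)^{-1}$ stays bounded in
$B(\si,-\si)$ as $\la$ approaches the bands.
\end{definition}

The two standard families are generic, as we show in Appendix A.

\begin{proposition}
\label{pr:examples}
Let $p\ge1$ be an integer.

{\rm (a)} If $V=0$ and $g(s)=s^p$, then the single-humped soliton
$\phi_\om=\om^{1/(2p)}(\de_{n,0}+O(\om^{-1}))$ is generic for all large $\om$.

{\rm (b)} If $-\De+V$ has exactly one eigenvalue, which is negative, and no resonance at $0$ and
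$4$, and if $g(s)=\pm s^p$, then all sufficiently small solitons bifurcating from this eigenvalue
are generic.
\end{proposition}

From now on $\phi_{\om_0}$ is generic. We construct two operators which transform $\cH$ into the
free operator. Each of them is essentially the identity on one half-line.

\begin{proposition}
\label{pr:W}
For $\om$ near $\om_0$ there are linear operators $\cW^\pm$, taking pairs of sequences $Z=(z,z')$ to
sequences, such that $\cW^\pm\cH=(-\De+\om)\cW^\pm$ and
\begin{gather}
\label{W1}
\cW^\pm Z=\chi_\pm z+{\sf r}_\pm(D)\cR\chi_\pm z+{\sf t}_\pm(D)\chi_\mp z+\cO(\|Z\|_\loc),\\
\label{W2}
|(\cW^\pm Z-z)_n|\lesssim e^{\mp cn}\|Z\|_\loc ,
\end{gather}
with smooth periodic symbols ${\sf r}_\pm,{\sf t}_\pm$. If $Z=(z,\bar z)$, then for every $t\ge1$
\begin{equation}
\label{W3}
\|z\|_\loc\lesssim\frac1t\sum_\pm\big(\|\cW^\pm Z\|_{l^2}+\|J\cW^\pm Z\|_{l^2}\big)
+|{\rm Re}\jap{z,\phi_\om}|+|{\rm Im}\jap{z,\pa_\om\phi_\om}| .
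\end{equation}
The bounds are uniform in $\om$, and $\cW^\pm$ depend smoothly on $\om$ as operators on $l^1$.
\end{proposition}

\begin{proof}
For small ${\rm Im}\,k>0$ put $R(k)=(\cH-\om-E(k))^{-1}$, and let $R_0(k)$ be the same resolvent with
$\cV=0$. The first diagonal entry of $R_0(k)$ has the kernel $ie^{ik|n-m|}/(2\sin k)$. The second
one is even in $k$, analytic near the real axis, and has an exponentially decaying kernel.

We first continue $R(k)$ across the real axis. Write $\cH=\si_3(-\De+\de_{n,0}+\om)+\cV_1$ and let
$R_1(k)$ be the resolvent of the first term. Its first entry,
$$
\frac i{2\sin k}\Big(e^{ik|n-m|}-\frac{e^{ik(|n|+|m|)}}{1-2i\sin k}\Big),
$$
has no real poles. Fix a small $b>0$. Then $I+R_1(k)\cV_1$ is analytic near the real axis as an
operator on $e^{b|n|}l^2$. At $\om=\om_0$, its inverse $I-R(k)\cV_1$ stays bounded as
${\rm Im}\,k\downarrow0$. So it is invertible for real $k$, and hence for $|{\rm Im}\,k|\le c$ and $\om$
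near $\om_0$. Therefore $R=(I+R_1\cV_1)^{-1}R_1:e^{-b|n|}l^2\to e^{b|n|}l^2$ is analytic and periodic
in this strip and smooth in $\om$. In particular, no eigenvalues emerge from the bands. The Riesz
projection near $0$ keeps rank two, so the spectrum of $\cH$ is as in Definition
\ref{def:generic} for all $\om$ near $\om_0$.

Let $e_k=(e^{ikn},0)$. For finitely supported $Z$, define
$$
\widehat{\cW^\pm Z}(k)=\sum_ne_{-k}(n)\cdot\big[(I-\cV R(\pm k))Z\big](n).
$$
The intertwining relation follows from
$(I-\cV R)(\cH-\la)=\si_3(-\De+\om)-\la$ with $\la=\om+E(k)$. We treat $\cW^+$, the other case being
symmetric. We have $\widehat{\cW^+Z}(k)=\sum_n\Psi_k(n)\cdot Z_n$, where
$$
\Psi_k=(I-R(k)^T\cV^T)e_{-k}=e_{-k}-R_0(k)\cV^T\Psi_k .
$$
At $k=0,\pi$, the left side of $R=R_0(I-\cV R)$ is regular, while $R_0$ has a pole with residue
proportional to $e_k\otimes e_{-k}$. Thus $\Psi_0=\Psi_\pi=0$, and $\cV^T\Psi_k/\sin k$ is analytic in
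the strip and exponentially decaying in $n$. The explicit kernel of $R_0$ now gives
$$
\Psi_k(n)=\big(e^{-ikn}+c_\pm(k)e^{ik|n|},0\big)+O(e^{-c|n|})\qquad\mbox{on the support of }\chi_\pm,
$$
where all terms are analytic and periodic in a strip. Analytic periodic functions have
exponentially decaying Fourier coefficients, so \eqref{W1} follows with ${\sf r}_+=c_+$ and
${\sf t}_+=1+c_-$. This formula extends $\cW^+$ to all $l^p$. On a line ${\rm Im}\,k=c>0$ the sequence
$\Psi_k-e_{-k}$ decays exponentially. Shifting the inverse Fourier integral to this line, we get
\eqref{W2}.

Let $P_0,P_\pm$ be the Riesz projections for $0$ and for the two bands. We have
$P_+=\frac1{\pi i}\int_0^\pi(R(k)-R(-k))\sin k\,dk$. The identity
$$
R(k)-R(-k)=(I-R(-k)\cV)\big(R_0(k)-R_0(-k)\big)(I-\cV R(k))
$$
turns this into
$$
P_+Z=\frac1{2\pi}\sum_\pm\int_0^\pi\widehat{\cW^\pm Z}(\pm k)\,(I-R(-k)\cV)e_{\pm k}\,dk .
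$$
Like $\Psi_k$, the vectors $(I-R(-k)\cV)e_{\pm k}$ are combinations of plane waves up to decaying
terms. They vanish at $k=0,\pi$ because $R=(I-R\cV)R_0$. Divided by $\sin k$, their $n$-th entries
have $C^1$ norm $O(\jap n^2)$. Writing $\widehat{\cW^\pm Z}$ as $e^{-itE}$ times the profile and
integrating by parts, we bound $\|P_+Z\|_\loc$ by the first term in \eqref{W3}. Finally, if
$Z=(z,\bar z)$, then $P_-Z=\si_1\overline{P_+Z}$, and $P_0Z$ is controlled by the last two terms in
\eqref{W3}.
\end{proof}

The amplitudes of the two fronts emitted by a perturbation $w$ are given, in the linear
approximation, by the real-linear map
\begin{equation}
\label{ell}
\ell=(\ell_+,\ell_-):l^1_1\to\mathbb C^2,\qquad
\ell_\pm(w)=\widehat{\cW^\pm(w,\bar w)}\big(\pm\tfrac\pi2\big)\Big|_{\om=\om_0} .
\end{equation}
By the intertwining relation, $\ell$ vanishes on $i\phi_{\om_0}$ and $\pa_\om\phi_{\om_0}$. It maps the
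finitely supported sequences onto $\mathbb C^2$. Indeed, by \eqref{W1}, the sequence
$w=z(\de_{n,4j}+i\de_{n,4j+1})$ with $z\in\mathbb C$ has $\ell(w)\to(2z,0)$ and $\ell(\cR w)\to(0,2z)$
as $j\to\infty$.

\section{Estimates on the nonlinear term}

The two halves of the radiation will belong to the following class. In this section $\ve\le1$,
and all constants are independent of $T$.

\begin{definition}
A function $u\in C^1([1,T];l^1_1)$ is called admissible if $u=\chi_+u$ or $u=\chi_-u$, the bounds
\eqref{H} hold, $\|u\|_\loc\le\ve t^{-1+\de}$, and $Lu=iN(u)+F$ with $F=\cO(\ve t^{-1+\de})$. A sequence
$e$ is called remote from $u$ at time $t$ if $\|e\|_{l^2}\lesssim\ve t^\de$, and $e=\cO(\ve t^\de)$ on the
half-line which supports $u$.
\end{definition}

On the lattice, $J$ does not act on $N(u)$ by the Leibniz rule. The next proposition is the
substitute.

\begin{proposition}
\label{pr:main}
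If $u$ is admissible, then
\begin{equation}
\label{JN}
JN(u)=A(t)Ju+Lb+S,\qquad \|b\|_Y+t\|S\|_Y+t\|N(u)\|_Y\lesssim\ve^3t^\de,
\end{equation}
where $A(t):l^2\to l^1$ is a continuous family of real-linear operators with two properties.

{\rm (a)} For every interval $I\subset[t,2t]\cap[1,T]$ of length $\tau t$,
\begin{equation}
\label{Aest}
\Big\|\int_Ie^{-is\De}A(s)e^{is\De}ds\Big\|_{Y\to Y}\lesssim\ve^2\tau^{2/3}.
\end{equation}

{\rm (b)} We have $\|A(t)e\|_Y\lesssim\ve^3t^{-1+\de}$ if $e$ is remote from $u$. The same holds for
$e=m(D)\tilde b$ and $e=m(D)\cR\tilde b$, where $m$ is a fixed smooth symbol and $\tilde b$ is the term
$b$ of any admissible function.
\end{proposition}

To prove Proposition \ref{pr:main}, we set up a calculus of multilinear operators. For the rest of
this section we replace $u_n$ by $i^{-n}e^{2it}u_n$, and so use the frequency $\xi=k-\frac\pi2$. This
commutes with $N$ and gives
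$$
L=\pa_t+i\Omega(D),\quad J=n-tv(D),\qquad\Omega(\xi)=2\sin\xi,\quad v(\xi)=2\cos\xi .
$$
Now $L$ and $J$ are real operators, so $\bar u$ obeys the same bounds as $u$. We therefore do not
display complex conjugates in multilinear expressions. The inflection points are $\xi=0,\pi$. They
are exchanged by $\cR$, which has become $u_n\mapsto(-1)^nu_{-n}$ and preserves all the classes
considered below. To estimate a $Y$ norm, it thus suffices to estimate the $L^2$ norm on
$|\xi|\le\ka$. Frequencies are represented in $[-\pi,\pi]$.

For a symbol $m(\xi_1,\dots,\xi_l)=\sum_{y\in\mathbb Z^l}K(y)e^{-i(y_1\xi_1+\dots+y_l\xi_l)}$, put
$$
T_m(u_1,\dots,u_l)(n)=\sum_yK(y)\prod_ju_j(n-y_j).
$$
This operator satisfies the H\"older inequality with the constant $\|K\|_{l^1}$. We write
$\xi=\sum\xi_j$, $v_j=v(\xi_j)$, and $T_m^j$ for $T_m$ with $u_j$ replaced by $Ju_j$. Integration by parts
in $\xi_j$ gives $T_m^j=nT_m-iT_{\pa_jm}-tT_{v_jm}$. Hence
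\begin{equation}
\label{space}
tT_{(v_i-v_j)m}=T^j_m-T^i_m+iT_{(\pa_j-\pa_i)m}.
\end{equation}
For $l=3$, differentiation in time gives
\begin{equation}
\label{time}
-iT_{\Phi m}=LT_m-T_{\pa_tm}-\sum_jT_m(\dots,Lu_j,\dots),
\end{equation}
where
\begin{equation}
\label{Phi}
\Phi=\sum_{j=1}^3\Omega(\xi_j)-\Omega(\xi)=ie^{-i\xi}\prod_{j=1}^3\big(e^{i(\xi-\xi_j)}-1\big).
\end{equation}

A symbol has {\em scale} $\mu$ if it is supported in a bounded number of balls of radius $O(\mu)$ and
$|\pa^\alpha m|\lesssim\mu^{-|\alpha|}$ for all $\alpha$. Then $\sum_y\jap{\mu y}^j|K(y)|\lesssim1$ for every
$j$. Let $d$ be the distance on the three-dimensional torus to $\{(0,0,0),(\pi,\pi,\pi)\}$. Let $S^r$
be the class of time-dependent symbols with
$|(t\pa_t)^j\pa^\alpha m|\lesssim(d+t^{-1/3})^{r-|\alpha|}$ for all $j,\alpha$. Note that
$S^0\subset S^{-1}$. Every $m\in S^r$ is a sum $\sum_{t^{-1/3}\le\mu\le1}\mu^rm_\mu$, where $m_\mu$ has scale
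$\mu$ and is supported where $d+t^{-1/3}\sim\mu$. Each input of $T_{m_\mu}$ may be replaced by its
cutoff $\Pi_\mu u_j$, to which \eqref{basic} applies.

\begin{lemma}
\label{le:div}
There are $\alpha_2,\alpha_3\in S^0$ and $\beta,\beta'\in S^{-1}$ such that
$$
v_1-v(\xi)=\alpha_2(v_1-v_2)+\alpha_3(v_1-v_3)+\beta\Phi+t^{-1}\beta' .
$$
\end{lemma}

\begin{proof}
In the region $d>0$, the set $v_1=v_2=v_3$ consists of the four disjoint curves
$(\zeta,\pm\zeta,\pm\zeta)$, $\sin\zeta\ne0$. The differentials of $v_1-v_2$ and $v_1-v_3$ are independent
along them. On three of the curves $\xi=\pm\zeta$, so that $v_1-v(\xi)=0$. On the fourth,
$\Phi=8\sin^3\zeta\ne0$. By the Taylor formula and a partition of unity, the required identity holds
with $\beta'=0$ and smooth coefficients away from $d=0$.

Near the origin put $\xi_j=\mu x_j$ with $|x|\sim1$. The functions $\mu^{-2}(v_1-v_j)$,
$\mu^{-2}(v_1-v(\xi))$, and $\mu^{-3}\Phi$ are smooth in $(x,\mu)$ up to $\mu=0$. There they equal
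$x_j^2-x_1^2$, $(\sum x_j)^2-x_1^2$, and $\prod_{i<j}(x_i+x_j)$. The same argument applies to them,
uniformly in $\mu$. The point $(\pi,\pi,\pi)$ is symmetric. A dyadic partition of unity yields
coefficients $\alpha_j=O(1)$ and $\beta=O(d^{-1})$, with a loss of $d^{-1}$ for each derivative. We cut
them off smoothly to $d\gtrsim t^{-1/3}$. The remainder is in $t^{-1}S^{-1}$, because $v_1-v(\xi)$
vanishes to second order at $d=0$.
\end{proof}

\begin{lemma}
\label{le:source}
Let $u_1,\dots,u_5$ satisfy \eqref{H}, and let $m\in S^{-1}$, $m'\in S^0$. Then the $Y$ norms of
$$
T_m(u_1,u_2,u_3),\quad tT_m(T_{m'}(u_1,u_2,u_3),u_4,u_5),\quad tT_{m'}(T_m(u_1,u_2,u_3),u_4,u_5)
$$
are $O(\ve^3t^{-1+\de})$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\ve=1$. Let $Q$ be the part of one of these expressions in which $m$ has
scale $\nu$ and $m'$ has scale $\nu'$; for the first expression put $\nu'=1$. Then $Q$ is
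$t^{(l-3)/2}\nu^{-1}$ times an $l$-linear operator whose kernel is bounded in $l^1$, where $l=3$ or $5$.
At least two inputs carry the cutoff $\Pi_\nu$, and for $l=5$ two others carry $\Pi_{\nu'}$. Put
$\varpi=(\nu\nu')^{2a}$. Estimating one $\nu$-input in $l^2$ and all other inputs in $l^\infty$, we get
$\|Q\|_{l^2}\lesssim t^{-1}\varpi$. The terms with $\nu\lesssim\ka$ thus add up to $O(t^{-1}\ka^{2a})$. For the
others it suffices to prove
\begin{equation}
\label{Qsup}
|\hat Q(\xi)|\lesssim t^{-1+\de}\nu^{-1/2}\varpi\qquad\mbox{for }|\xi|\le\ka\ll\nu,
\end{equation}
because $\sum_{\nu\gg\ka}\sum_{\nu'}(\ka/\nu)^{1/2}\varpi\lesssim\ka^{2a}$. We bound $\hat Q(\xi)$ by $l^1$
norms, always placing two inputs in $l^2$. The remaining inputs and the factor $t^{(l-3)/2}$ together
give $t^{-1/2}$.

If $\nu\sim t^{-1/3}$, we place two $\nu$-inputs in $l^2$ and obtain
$t^{-1/2}\nu\varpi\sim t^{-1}\nu^{-1/2}\varpi$. Otherwise $M=\max|\xi_j|\gtrsim\nu\gg|\xi|$ on the support of
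the symbol. The nonzero solutions of $v_1=\dots=v_l$, $\sum\xi_j=0$ have the form $\xi_j=s_j\zeta$ with
$s_j=\pm1$ and $\zeta\sum s_j\in2\pi\mathbb Z$. Since $\sum s_j$ is odd, there are finitely many such
exceptional points, and $\sin\zeta\ne0$ at each of them. Outside small fixed neighborhoods of these
points,
\begin{equation}
\label{gap}
\max_j|v_1-v_j|\gtrsim M^2\qquad\mbox{if }|\xi|\ll M .
\end{equation}
For $M\sim1$ this follows by compactness. For small $M$, its failure would make all $|\xi_j|$ nearly
equal to $M$, and a sum of an odd number of such terms is not $\ll M$.

By \eqref{gap}, a smooth cutoff to the dyadic region $M$ has the form $M^{-2}\sum_j(v_1-v_j)m_j$ with
$m_j$ of scale $M$. We apply \eqref{space}. If $J$ falls on an input, we place this input and a
different $\nu$-input in $l^2$. A derivative of the symbol costs $\nu^{-1}$ or $\nu'^{-1}$. In that case we
place in $l^2$ one input of the corresponding scale and a different $\nu$-input. In all cases the
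bound is $t^{-1/2}(tM^2)^{-1}t^\de\varpi$. The sum over $M\gtrsim\nu$ is
$O(t^{-3/2+\de}\nu^{-2}\varpi)$, which is acceptable since $\nu\ge t^{-1/3}$.

Near an exceptional point we have $\nu,\nu'\sim1$. Fix $\xi$ and decompose dyadically in the distance
$\si$ to the point with coordinates $s_j(\zeta+\xi/\sum s_i)$. On the plane $\sum\xi_j=\xi$ we have
$\max_j|v_1-v_j|\gtrsim\si$. An input restricted to a frequency interval of length $O(\si)$ has $l^2$ norm
$O(\si^{1/2})$. So the region $\si\lesssim t^{-1/2}$ contributes $O(t^{-1})$. By \eqref{space}, the other
regions contribute
$$
\sum_{\si\ge t^{-1/2}}t^{-1/2}(t\si)^{-1}(t^\de\si^{1/2}+1)\lesssim t^{-1}.
$$
This proves \eqref{Qsup}.
\end{proof}

In the next lemma no factor $t^\de$ may be lost, since the estimate will be iterated over all dyadic
times.

\begin{lemma}
\label{le:op}
If $u$ is admissible and $m\in S^0$, then the operator $w\mapsto T_m(w,u,u)$ satisfies \eqref{Aest}.
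\end{lemma}

\begin{proof}
Let $Lw=0$ and $\|w\|_Y=1$. We must show that the $L^2(|\xi|\le\ka)$ norm of the integral over $I$ of the
profile of $T_m(w,u,u)$ is $O(\ve^2\tau^{2/3}\ka^{2a})$. We decompose $m=\sum m_\mu$ with cutoffs that are
independent of time on $[t,2t]$. By \eqref{basic}, the part of $w$ with $|\xi_1|\lesssim\ka$ contributes at most
$C\tau\sum_\mu\ve^2\mu^{2a}\ka^{2a}$. Let $w_\nu$ be the part with $|\xi_1|\sim\nu\gg\ka$, so that
$\|w_\nu\|_{l^2}\lesssim\nu^{2a}$. Write the contribution of $T_{m_\mu}(w_\nu,u,u)$ as
$\ve^2\mu^a\|w_\nu\|_{l^2}I_{\mu\nu}$. Since $2a<\frac13$, it suffices to show that
\begin{equation}
\label{Imunu}
I_{\mu\nu}\lesssim\tau^{2/3}(\ka/\nu)^{1/3}.
\end{equation}
Here $\ka$ is small, so a neighborhood of $(\pi,\pi,\pi)$ does not contribute, and $\nu\lesssim\mu$.

Estimating the $l^1$ norm with the three inputs in $l^2,l^2,l^\infty$, we obtain
\begin{equation}
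\label{bern}
I_{\mu\nu}\lesssim\tau(\ka\mu^2t)^{1/2}.
\end{equation}
This proves \eqref{Imunu} for $\mu\sim t^{-1/3}$. Otherwise $\max|\xi_j|\sim\mu$. With cutoffs of scale
$\mu$ we restrict to $|\xi|\ll\mu$ and separate two cases.

Suppose first that $\min(|\xi_2|,|\xi_3|)\ll\mu$. Then $\max(|\xi_2|,|\xi_3|)\sim\mu$ and
$|v_2-v_3|\gtrsim\mu^2$. By \eqref{space} and \eqref{basic},
$$
I_{\mu\nu}\lesssim\tau t\,\ka^{1/2}(t\mu^2)^{-1}(1+\mu^at^\de)\,t^{-1/2}\lesssim\tau(\ka/\mu)^{1/2},
$$
which implies \eqref{Imunu}.

Suppose next that $|\xi_2|,|\xi_3|\gtrsim\mu$. In \eqref{Phi}, two factors have size $\mu$. The third one has
size $\nu$ and depends only on $\xi_2+\xi_3$. We insert a smooth cutoff to $|\xi_2+\xi_3|\gtrsim\nu$, which
does not change the contribution, and divide the symbol by $\Phi$. The kernel of a function of
$\xi_2+\xi_3$ is supported on $y_2=y_3$. So the kernel of the quotient satisfies
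$$
\sum_y\jap{\mu(y_2-y_3)}^2|K(y)|\lesssim(\nu\mu^2)^{-1}.
$$
Now integrate \eqref{time} over $I$. We estimate in $l^2$ the boundary terms, the term with the time
derivative of the symbol, and the terms with $N(u)$, using
$\|N(u)\|_{l^\infty}\lesssim\ve^3t^{-3/2}$. They contribute $O((\nu\mu^2t)^{-1})$ to $I_{\mu\nu}$. We estimate the
terms with $F$ in $l^1$, using $\|w_\nu\|_{l^\infty}\lesssim\nu^{1/2}\|w_\nu\|_{l^2}$ and the following consequence
of \eqref{near}:
$$
\sum_n|F(n-y_2)u(n-y_3)|\lesssim\ve^2t^{-2+2\de}\mu^{-1/2}\jap{\mu(y_2-y_3)}^2 .
$$
They contribute at most $C\tau(\ka/\nu)^{1/2}t^{-1+2\de}\mu^{-5/2-a}\lesssim\tau(\ka/\nu)^{1/2}$. Together with
\eqref{bern}, this gives
$$
I_{\mu\nu}\lesssim\min\big\{\tau(\ka\mu^2t)^{1/2},(\nu\mu^2t)^{-1}\big\}+\tau(\ka/\nu)^{1/2},
$$
and \eqref{Imunu} follows from $\min\{x,y\}\le x^{2/3}y^{1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
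Let $e$ be remote from $u$. A term of the sum $\sum_j|e_j\,u_{j+y_1-y_2}u_{j+y_1-y_3}|$ with $|j|>2|y|$
vanishes unless $j$ lies on the half-line where $e$ decays exponentially. By the Cauchy--Schwarz
inequality and \eqref{near}, the sum is $O(\ve^3t^{-2+3\de}\jap y^{1/2}\mu^{-1}\jap{\mu y}^4)$. Therefore
\begin{equation}
\label{remote}
\|T_m(e,u,u)\|_{l^1}\lesssim\ve^3t^{-2+3\de}\sum_{\mu\ge t^{-1/3}}\mu^{-5/2}\lesssim\ve^3t^{-1},\qquad m\in S^{-1}.
\end{equation}

Write $N(u)=\gamma|u|^2u+\gamma'|u|^4u+N_7$ with $N_7=O(|u|^7)$. We have
$$
J(|u|^2u)=|u|^2Ju+tT_{v_1-v(\xi)}(u,u,u).
$$
We substitute Lemma \ref{le:div}, apply \eqref{space} to the terms with $\alpha_j$, and apply \eqref{time}
with $m=t\beta$. We let $A(t)Ju$ be $\gamma$ times the sum of the terms containing $Ju$, and put
$b=i\gamma tT_\beta(u,u,u)$. The symbols in $A$ belong to $S^0$. So (a) is Lemma \ref{le:op}, and (b) follows
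from \eqref{remote} and Lemma \ref{le:source}. The same lemma bounds $b$ and $|u|^2u$. The rest of $N(u)$ is
$O(\ve^5t^{-3/2})$ in $l^1$.

The other terms of $J(|u|^2u)$ have the forms $T_m(u,u,u)$ and $tT_m(Lu,u,u)$ with $m\in S^{-1}$. Here
$Lu=i\gamma|u|^2u+F+O(|u|^5)$. Lemma \ref{le:source} covers the first form and the contribution of $|u|^2u$.
The bound \eqref{remote} with $e=tF$ covers $F$. The last contribution has $l^1$ norm at most
$Ct\|u\|_{l^\infty}^5\sum_\mu\mu^{-1}\|\Pi_\mu u\|_{l^2}^2\lesssim\ve^7t^{-3/2}$.

Finally,
$$
J(|u|^4u)=|u|^4Ju+t\big(|u|^4v(D)u-v(D)(|u|^4u)\big).
$$
The first term is $O(\ve^5t^{-3/2+\de})$ in $l^1$, and Lemma \ref{le:source} applies to the second. The analogous
identity for $N_7$ gives
$\|JN_7\|_{l^1}\lesssim\|u\|_{l^\infty}^5\|u\|_{l^2}(\|Ju\|_{l^2}+t\|u\|_{l^2})\lesssim\ve^7t^{-3/2}$.
\end{proof}

The next two lemmas describe how the nonlinearity changes the profile, at the inflection points and
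elsewhere. We state them in the original variable $k$. Let ${\cal N}(t,k)$ denote the profile of $N(u)$.

\begin{lemma}
\label{le:front}
If $u$ is admissible, then $\big|\int_t^T{\cal N}(s,\pm\frac\pi2)\,ds\big|\lesssim\ve^3t^{-1/6-a}$ for $1\le t\le T$.
\end{lemma}

\begin{proof}
It suffices to consider $|u|^2u=T_1(u,u,u)$ at $\xi=0$. The exceptional points in \eqref{gap} are
$\pm\frac{2\pi}3(1,1,1)$. Near them $\Phi\ne0$, and we use \eqref{time}. The boundary terms are
$O(\ve^3t^{-1/2})$ in $l^1$. The terms with $Lu$ are bounded by
$\|N(u)\|_{l^\infty}\|u\|_{l^2}^2+\|F\|_{l^1}\|u\|_{l^\infty}^2\lesssim\ve^3s^{-3/2}$. The region
$M\lesssim s^{-1/3}$ contributes $O(\ve^3s^{-7/6-a})$ to the integrand by \eqref{basic}. By \eqref{gap} and
\eqref{space}, the remaining regions contribute at most
$$
C\ve^3\sum_{M\ge s^{-1/3}}(sM^2)^{-1}(M^{2a}s^\de+M^a)\,M^{1+a}\,M^as^{-1/2}\lesssim\ve^3s^{-7/6-a}.
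$$
Integration in $s$ completes the proof.
\end{proof}

\begin{lemma}
\label{le:ode}
Let $\Gamma_t[f](k)=\big(|f(k)|^2+2|f(\pi-k)|^2\big)/(4\pi\rho_t(k))$. If the absolute constant $c_0$ is small
enough, then every admissible $u$ with profile $f$ satisfies, for $t+\sqrt t\le T$,
$$
\Big\|\int_t^{t+\sqrt t}{\cal N}(s)\,ds-\frac\gamma{\sqrt t}\,\Gamma_t[f(t)]f(t)\Big\|_{L^2}\lesssim\ve^3t^{-1/2-c_0}.
$$
\end{lemma}

\begin{proof}
Again only the cubic term matters. Let $\si=t^{-2c_0}\ge t^{-1/6}$. Mollify $f(t)$ at scale $\si$ and cut it
off smoothly to $|\sin\xi|\ge\si$. For $s\in[t,t+\sqrt t]$, the resulting function $\tilde f$ satisfies
$$
|\tilde f|\lesssim\ve|\sin\xi|^{1/2+a},\quad\|\tilde f'\|_{L^2}\lesssim\ve t^\de,\quad
|\pa^j\tilde f|\lesssim\ve\si^{-j},\quad\|f(s)-\tilde f\|_{L^2}\lesssim\ve\si t^\de\le\ve t^{-c_0},
$$
where we used $\|Lu\|_{l^2}\lesssim\ve t^{-1+\de}$. By \eqref{vdc}, the free wave with profile $\tilde f$ is
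$O(\ve t^{-1/2})$ in $l^\infty$. So we may replace $u$ by this wave in the integral. We may also replace
$f(t)$ by $\tilde f$ in the second term, because
\begin{equation}
\label{lip}
\|\Gamma_t[f_1]f_1-\Gamma_t[f_2]f_2\|_{L^2}\lesssim\ve^2\|f_1-f_2\|_{L^2}\qquad\mbox{if }|f_j|\lesssim\ve\rho_t^{1/2}.
\end{equation}
The profile of the cubic term has become
$$
\frac1{4\pi^2}\int_{\xi_1+\xi_2+\xi_3=\xi}e^{-is\Phi}\tilde f(\xi_1)\overline{\tilde f(-\xi_2)}\tilde f(\xi_3)\,d\xi_1d\xi_2 .
$$
The critical points of $\Phi$ are the three permutations of $(\xi,\xi,-\xi)$, with Hessian determinant
$-4\sin^2\xi$, and the points $(\zeta,\zeta,\zeta)$ with $3\zeta=\xi$, with determinant $12\sin^2\zeta$. On the
support of the amplitude, $|\nabla\Phi|$ is at least $c\si$ times the distance to the critical set. The
stationary phase formula therefore holds uniformly in $\xi$ with an error $O(\ve^3t^{-2}\si^{-C_1})$, where
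$C_1$ is an absolute constant. At the first three points $\Phi=0$, and they contribute
$$
\frac{|\tilde f(\xi)|^2+2|\tilde f(-\xi)|^2}{4\pi s|\sin\xi|}\,\tilde f(\xi).
$$
Replacing $s|\sin\xi|$ by $t\rho_t$ causes a relative error $O(t^{-1/6})$. The other points give multiples of
$s^{-1}e^{-8is\sin^3\zeta}$ with $|\sin\zeta|\ge\si$. Their time integrals are $O(\ve^3t^{-1}\si^{-C_1})$, after
increasing $C_1$. We choose $c_0=\min\{\frac1{12},\frac1{8C_1}\}$, so that $\si^{-C_1}\le t^{1/4}$.
\end{proof}

When the cubic term is absent, no vanishing at the inflection points is needed. The following lemma is
proved in Appendix C.

\begin{lemma}
\label{le:quintic}
Let $\gamma=0$. If $u=\chi_\pm u$, $|\hat u|\le\ve$, and $\|Ju\|_{l^2}\le\ve t^\de$, then
$$
\|u\|_{l^\infty}\lesssim\ve t^{-1/3},\qquad\|N(u)\|_{l^1}\lesssim\ve^5t^{-4/3},\qquad
\|JN(u)\|_{l^2}\lesssim\ve^5t^{-1+\de}.
$$
\end{lemma}

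\section{Asymptotic stability}

We return to solutions $u$ of \eqref{dnls} and to the original variables. The main results are the
following two theorems.

\begin{theorem}
\label{th:1}
Assume that $\gamma=0$ and that $\phi_{\om_0}$ is generic. If $\ve_0=\|u(0)-\phi_{\om_0}\|_{l^1_1}$ is
sufficiently small, then $u(t)=e^{i\theta(t)}\phi_{\om_+}+r(t)$ for $t\ge0$, where $\theta\in C^1$ and
\begin{equation}
\label{conv}
|\om_+-\om_0|\lesssim\ve_0,\qquad|\dot\theta(t)-\om_+|+\|r(t)\|_\loc\lesssim\ve_0\jap t^{-9/10}.
\end{equation}
Moreover, there is $u_+\in l^2$ such that
$$
\|r(t)\|_{l^\infty}\lesssim\ve_0\jap t^{-1/3},\qquad\|r(t)-e^{it\De}u_+\|_{l^2}\lesssim\ve_0\jap t^{-1/6}.
$$
\end{theorem}

\begin{theorem}
\label{th:2}
Assume that $\gamma\ne0$ and that $\phi_{\om_0}$ is generic. Let $\ell$ be given by \eqref{ell}, and fix a real
four-dimensional space $X$ with $l^1_1=\ker\ell\oplus X$.

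{\rm (a)} For every $w\in\ker\ell$ with sufficiently small $\ve_0=\|w\|_{l^1_1}$, there is $x\in X$ with
$\|x\|_{l^1_1}\lesssim\ve_0^2$ and the following property. The solution with $u(0)=\phi_{\om_0}+w+x$ has the
form $u(t)=e^{i\theta(t)}\phi_{\om_+}+r(t)$ for $t\ge0$, where \eqref{conv} holds and
$$
\|r(t)\|_{l^\infty}\lesssim\ve_0\jap t^{-1/2}.
$$
Moreover, there is a function $f_+$ with $|f_+(k)|\lesssim\ve_0|\cos k|^{1/2+a}$ such that, for $t\ge1$,
\begin{equation}
\label{modscat}
\big\|\hat r(t)-e^{-itE+i\gamma\Gamma\log t}f_+\big\|_{L^2}\lesssim\ve_0t^{-c},\qquad
\Gamma(k)=\frac{|f_+(k)|^2+2|f_+(\pi-k)|^2}{4\pi|\cos k|}.
\end{equation}

{\rm (b)} Conversely, fix $K>0$. Let $u(0)=\phi_{\om_0}+w$ with $w\in l^1_1$, $\ve_0=\|w\|_{l^1_1}$, and suppose
that for all $t\ge0$ the $l^\infty$ distance from $u(t)$ to the solitons $e^{i\theta}\phi_\om$, with $\om$ near
$\om_0$, is at most $K\ve_0\jap t^{-1/2}$. Then $\ell(w)=o(\ve_0)$ as $\ve_0\to0$, uniformly over such $w$.
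\end{theorem}

In the proofs we move the initial time to $t=1$. Since $\jap{\phi_\om,\pa_\om\phi_\om}\ne0$, the implicit
function theorem gives an $l^\infty$ neighborhood ${\cal U}$ of the circle $\{e^{i\theta}\phi_{\om_0}\}$ in which
$$
u=e^{i\theta}\phi_\om+\eta,\qquad z=e^{-i\theta}\eta,\qquad
{\rm Re}\jap{z,\phi_\om}={\rm Im}\jap{z,\pa_\om\phi_\om}=0,
$$
with $e^{i\theta}$ and $\om$ depending smoothly on $u$. While $u(t)\in{\cal U}$, the vector $Z=(z,\bar z)$ solves
\begin{equation}
\label{Zeq}
i\dot Z=\cH Z+(\dot\theta-\om)\si_3Z-\binom{N(z)}{-N(\bar z)}
+(\dot\theta-\om)\binom{\phi_\om}{-\phi_\om}-i\dot\om\binom{\pa_\om\phi_\om}{\pa_\om\phi_\om}+\cO(\|\eta\|_\loc^2).
\end{equation}
When the orthogonality conditions are differentiated, the term $\cH Z$ drops out. Hence
$|\dot\om|+|\dot\theta-\om|\lesssim\|\eta\|_\loc^2$.

Let $\eta^\pm=\chi_\pm\eta$, with profiles $f^\pm$. For $\gamma\ne0$ we define
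$$
\tn\eta_T=\sup_{1\le t\le T}\Big\{t^{1-\de}\|\eta\|_\loc+\sum_\pm\Big(t^{-\de}\|J\eta^\pm\|_Y
+\|\rho_t^{-1/2-a}f^\pm\|_{L^\infty}\Big)\Big\}.
$$
For $\gamma=0$ we replace $Y$ by $l^2$ and omit the weight $\rho_t^{-1/2-a}$. Assume that
\begin{equation}
\label{boot}
\|u(1)-\phi_{\om_0}\|_{l^1_1}\le2\ve_0,\qquad u(t)\in{\cal U}\ \mbox{ on }[1,T],\qquad\tn\eta_T\le\ve,
\end{equation}
where $\ve_0\le\ve\ll1$. Then
\begin{equation}
\label{par}
|\om(t)-\om(T)|+|\dot\theta(t)-\om(T)|\lesssim\ve^2t^{-1+2\de},\qquad|\om(T)-\om_0|\lesssim\ve_0+\ve^2,
\end{equation}
so $u(t)$ stays within $O(\ve)$ of the circle, well inside ${\cal U}$. By \eqref{Zeq},
$L\eta^\pm=iN(\eta^\pm)+\cO(\|\eta\|_\loc)$. In particular, $\eta^\pm$ are admissible if $\gamma\ne0$.

We take the operators $\cW^\pm$ at the fixed frequency $\om(T)$ and set
$$
q=(q^+,q^-),\qquad q^\pm=e^{i\theta}\cW^\pm Z .
$$
We denote the profiles of $q^\pm$ by $h^\pm$, and let $h=h^\pm$ on $\pm k\in(0,\pi)$. By \eqref{W1},
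\begin{equation}
\label{qM}
q={\cal M}(\eta^+,\eta^-)+\cO(\|\eta\|_\loc),\qquad
{\cal M}=\begin{pmatrix}I+{\sf r}_+(D)\cR&{\sf t}_+(D)\\{\sf t}_-(D)&I+{\sf r}_-(D)\cR\end{pmatrix}.
\end{equation}
We have $J{\cal M}={\cal M}_1J+{\cal M}_0$, where the entries of ${\cal M}_0$ and ${\cal M}_1$ are again sums of
operators $m(D)$ and $m(D)\cR$ with smooth, time-independent symbols. Thus
$$
\Lambda(t):=\|q\|_{l^2}+\|Jq\|_{l^2}\lesssim\ve t^\de .
$$
Conversely, $q$ controls $\eta$. The last two terms of \eqref{W3} are $O(|\om(t)-\om(T)|\,\|\eta\|_\loc)$ and can be
absorbed. So \eqref{W3} and \eqref{W2} give
\begin{equation}
\label{back}
t\|\eta\|_\loc\lesssim\Lambda,\qquad\eta^\pm=\chi_\pm q^\pm+\cO(\Lambda/t),\qquad J\eta^\pm=\chi_\pm Jq^\pm+\cO(\Lambda).
\end{equation}
Then \eqref{incoming} and \eqref{qM} give, uniformly in $k\ne0,\pi$,
\begin{equation}
\label{fh}
f^\pm={\bf 1}_{\pm k\in(0,\pi)}\,h+O(t^{-1/5}\Lambda).
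\end{equation}
Note that $t^{-1/5+\de}\le\rho_t^{1/2+a}$.

We next apply $\cW^\pm$ to \eqref{Zeq}. The first two terms on the right equal
$\cH|_{\om(T)}Z+(\dot\theta-\om(T))\si_3Z$ up to $\cO(|\om-\om(T)|\,\|\eta\|_\loc)$. By \eqref{W1},
$\cW^\pm\si_3Z=\cW^\pm Z+\cO(\|\eta\|_\loc)$. The intertwining relation and \eqref{par} therefore yield
\begin{equation}
\label{qeq}
Lq=i{\cal M}\big(N(\eta^+),N(\eta^-)\big)+G,\qquad G=\cO(\ve^2t^{-2+3\de}).
\end{equation}
For $I\subset[t,2t]$ of length $\tau t$, we have
\begin{equation}
\label{JG}
\Big\|\int_Ie^{-is\De}JG\,ds\Big\|_Y\lesssim\ve^2\tau^{3/4}t^{-1/4+3\de}.
\end{equation}
Indeed, $JG=nG-sE'(D)G$, and the first term is estimated directly in $l^1$. For each site $n$, the
substitution $\la=E(k)$ and the Hausdorff--Young inequality bound the $L^4$ norm of
$E'(k)\int_Ie^{isE(k)}sG_n(s)\,ds$ by $C\|sG_n\|_{L^{4/3}(I)}$. Summation in $n$ gives \eqref{JG}.

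\begin{proposition}
\label{pr:apriori}
Assume \eqref{boot} with small $\ve$. If $\gamma\ne0$, assume also that
\begin{equation}
\label{terminal}
h\big(T,\tfrac\pi2\big)=h\big(T,-\tfrac\pi2\big)=0 .
\end{equation}
Then $\tn\eta_T\lesssim\ve_1:=\ve_0+\ve^{3/2}$, with a constant independent of $T$.
\end{proposition}

\begin{proof}
If $\gamma=0$, then Lemma \ref{le:quintic}, \eqref{qeq}, and \eqref{JG} give
\begin{equation}
\label{dth}
\|\pa_th^\pm\|_{L^\infty}\lesssim\ve^2t^{-4/3},\qquad\Lambda(t)\lesssim\ve_1t^\de .
\end{equation}
The claim follows from \eqref{back} and \eqref{fh}.

Let $\gamma\ne0$. We begin with the weighted norm. Apply Proposition \ref{pr:main} to $\eta^+$ and $\eta^-$, and
collect the resulting objects in pairs $b,S$ and a diagonal operator $A$. By \eqref{back},
$(J\eta^+,J\eta^-)=Jq+e$, where $e^\pm$ is remote from $\eta^\pm$. By \eqref{qeq} and \eqref{JN}, the function
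$W=Jq-i{\cal M}_1b$ solves
$$
LW=i{\cal M}_1AW+\Big[i{\cal M}_1\big(A(i{\cal M}_1b+e)+S\big)+i{\cal M}_0\big(N(\eta^+),N(\eta^-)\big)\Big]+JG .
$$
The bracket is $O(\ve^3t^{-1+\de})$ in $Y$, and ${\cal M}_1$ commutes with $e^{it\De}$. In view of \eqref{Aest} and
\eqref{JG}, Lemma \ref{le:young} of Appendix B applies to $e^{-it\De}W$. It gives
$\|W\|_Y\lesssim\ve_1t^\de$, and so $\|Jq\|_Y\lesssim\ve_1t^\de$. Since $\|Lq\|_{l^2}\lesssim\ve^2t^{-1}$, we also have
$\Lambda\lesssim\ve_1t^\de$. By \eqref{back} and property 1 of Section 2,
$$
t\|\eta\|_\loc+\|J\eta^\pm\|_Y\lesssim\ve_1t^\de .
$$

By \eqref{fh}, it remains to prove that $|h|\lesssim\ve_1\rho_t^{1/2+a}$. We integrate \eqref{qeq} backward from $T$ at
$k=\pm\frac\pi2$. Lemma \ref{le:front} and \eqref{terminal} give
\begin{equation}
\label{hfront}
\big|h\big(t,\pm\tfrac\pi2\big)\big|\lesssim\ve^2t^{-1/6-a}.
\end{equation}
Integrating $\pa_kh$ from $\pm\frac\pi2$ and using the bound on $\|Jq\|_Y$, we find
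\begin{equation}
\label{holder}
|h(t,k)|\lesssim\ve_1t^\de\rho_t(k)^{1/2+2a}.
\end{equation}
To remove the factor $t^\de$, we insert Lemma \ref{le:ode} into \eqref{qeq}. By \eqref{fh}, the terms with
${\sf r}_\pm$ and ${\sf t}_\pm$ contain a factor $f^\pm$ evaluated where it is $O(\ve t^{-1/5+\de})$. In the remaining
term, \eqref{fh} and \eqref{lip} allow us to replace $f^\pm$ by $h$. We obtain
\begin{equation}
\label{step}
h(t+\sqrt t)=\Big(1+\frac{i\gamma}{\sqrt t}\Gamma_t[h(t)]\Big)h(t)+O_{L^2}(\ve^2t^{-1/2-c_0}).
\end{equation}
Here $\Gamma_t[h]$ is real and $O(\ve^2)$. We sum along $t_{j+1}=t_j+\sqrt{t_j}$ and use
$\|\pa_th\|_{L^2}\lesssim\ve^2t^{-1}$ on the last, incomplete step. This gives
$\big\||h(t')|-|h(t)|\big\|_{L^2}\lesssim\ve^2t^{-c_0}$ for $t\le t'\le T$. For $t'\le2t$ we interpolate with the $H^1$ bound
$O(\ve t^\de)$ on each half of the circle. Summing over dyadic times, we get
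\begin{equation}
\label{frozen}
\big\||h(t')|-|h(t)|\big\|_{L^\infty}\lesssim\ve^{3/2}t^{-c_1},\qquad t\le t'\le T,\quad c_1=c_0/4 .
\end{equation}
Recall that $\de=ac_1$. If $|\cos k|\le t^{-c_1}$, then $t^\de\lesssim\rho_t^{-a}$, and \eqref{holder} is sufficient.
Otherwise we use \eqref{holder} at the earlier time $|\cos k|^{-1/c_1}$ and then \eqref{frozen}. The result is
$|h(t,k)|\lesssim\ve_1|\cos k|^{1/2+a}+\ve^{3/2}|\cos k|$, as required.
\end{proof}

From now on $\ve=K_0\ve_0$. We fix $K_0$ so large that, for small $\ve_0$, we have $\tn\eta_1\le\ve/2$ and
Proposition \ref{pr:apriori} gives $\tn\eta_T\le\ve/2$.

\begin{proof}[Proof of Theorem \ref{th:1}]
By continuity in $T$, \eqref{boot} holds for all $T$. By \eqref{par}, $\om(t)$ has a limit $\om_+$, and
$r=\eta+\cO(\ve^2t^{-1+2\de})$. This proves \eqref{conv}. The $l^\infty$ bound is in Lemma \ref{le:quintic}. The
estimates \eqref{qM}--\eqref{dth} remain valid with $T=\infty$ and $\om(T)=\om_+$. So $h(t)$ converges uniformly
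at the rate $t^{-1/3}$, and \eqref{fh} gives the scattering statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
(a) Let $w\ne0$ and consider the data $\phi_{\om_0}+w+x$ with $x\in X$, $\|x\|_{l^1_1}<\ve_0$. Let ${\cal D}$ be the set
of pairs $(x,T)$ for which $u(t)\in{\cal U}$ on $[1,T]$ and $\tn\eta_T<\ve$. By continuous dependence in $l^1_1$,
it is relatively open in $X\times[1,\infty)$. Its slice at $T=1$ is the whole ball. The map
$$
H(x,T)=\big(h(T,\tfrac\pi2),h(T,-\tfrac\pi2)\big)\in\mathbb C^2
$$
is continuous on ${\cal D}$. At the initial time,
$$
z(1)=w+x-i\theta(1)\phi_{\om_0}-(\om(1)-\om_0)\pa_\om\phi_{\om_0}+O_{l^1}(\ve_0^2).
$$
Since $\ell$ annihilates $w$, $i\phi_{\om_0}$, and $\pa_\om\phi_{\om_0}$, and since $\om(T)-\om_0=O(\ve_0)$, we have on ${\cal D}$
\begin{equation}
\label{hinit}
h\big(1,\pm\tfrac\pi2\big)=e^{2i}\ell_\pm(x)+O(\ve_0^2).
\end{equation}
The map $\ell:X\to\mathbb C^2$ is an isomorphism. Thus the Brouwer degree of $H(\cdot,1)$ at $0$ is $\pm1$.

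At a zero of $H$, Proposition \ref{pr:apriori} gives $\tn\eta_T\le\ve/2$, while \eqref{hfront} and \eqref{hinit} give
$\|x\|_{l^1_1}\lesssim\ve_0^2\ll\ve_0$. Hence the zeros with $T\le T_0$ form a compact subset of ${\cal D}$ for every $T_0$.
By the homotopy invariance of the degree on varying domains, $H(\cdot,T)$ has degree $\pm1$ on the slice of
${\cal D}$ for every $T$. So it has a zero $x_T$. Let $x$ be a limit point of $x_T$ as $T\to\infty$. By continuous
dependence, the corresponding solution satisfies \eqref{boot} for all $T$. Now \eqref{conv} follows as in
Theorem \ref{th:1}, and the $l^\infty$ bound follows from \eqref{basic}.

For this solution we take $T=\infty$ and $\om(T)=\om_+$. The estimates \eqref{step} and \eqref{frozen} still hold,
since they did not use \eqref{terminal}. Thus $|h(t)|$ converges uniformly to a function of size
$O(\ve|\cos k|^{1/2+a})$. Define $\Gamma$ by \eqref{modscat} with this limit in place of $|f_+|$. Then
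$\|\Gamma_t[h(t)]-\Gamma\|_{L^\infty}\lesssim\ve^2t^{-c}$. For $|\cos k|\ge t^{-c_1}$ this follows from \eqref{frozen}, and
elsewhere both terms are $O(\ve^2t^{-2ac_1})$. By \eqref{step}, the function $e^{-i\gamma\Gamma\log t}h(t)$ changes by
$O_{L^2}(\ve^2t^{-1/2-c})$ between $t$ and $t+\sqrt t$. It therefore converges in $L^2$ at the rate $t^{-c}$. Together
with \eqref{fh}, this proves \eqref{modscat}. The shift of the initial time changes only the phase of $f_+$.

(b) Fix a large $t$, and define $q$ with the operators $\cW^\pm$ at $\om_0$. The Gronwall inequality gives
$\|\eta\|_{l^1_1}\le C_t\ve_0$ on $[1,t]$. The derivation of \eqref{qeq} then gives $\|Lq\|_{l^1_1}\le C_t\ve_0^2$. Hence
$$
h^\pm\big(t,\pm\tfrac\pi2\big)=e^{2i}\ell_\pm(w)+O(C_t\ve_0^2),\qquad\|h^\pm(t)\|_{C^1}\lesssim\ve_0+C_t\ve_0^2 .
$$
Let $\varphi$ be a bump function of integral one and width $t^{-1/3}$ centered at $\pm\frac\pi2$. On its support, $tE$
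is an affine function plus a function which is smooth and bounded at scale $t^{-1/3}$. So the Fourier
coefficients of $e^{itE}\varphi$ have $l^1$ norm $O(t^{1/3})$. The map $u\mapsto\eta$ is Lipschitz in $l^\infty$ and vanishes on
the solitons. Therefore
$$
\Big|\int h^\pm(t)\varphi\,dk\Big|\lesssim t^{1/3}\|q\|_{l^\infty}\lesssim t^{1/3}\|\eta\|_{l^\infty}\lesssim K\ve_0t^{-1/6}.
$$
It follows that $|\ell(w)|\lesssim(1+K)\ve_0t^{-1/6}+C_t\ve_0^2$. We let first $\ve_0\to0$ and then $t\to\infty$.
\end{proof}

\begin{remark}
The term $2|f_+(\pi-k)|^2$ in \eqref{modscat} has no counterpart for the cubic Schr\"odinger equation on the line.
It appears because the frequencies $k$ and $\pi-k$ have the same group velocity.
\end{remark}

\begin{remark}
Codimension four is meant in the sense of Theorem \ref{th:2}: the stable set meets every small fiber $w+X$ and is
tangent to $\ker\ell$. We do not prove that $x$ is unique or depends smoothly on $w$. Part {\rm (b)} excludes the
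bound $K\ve_0\jap t^{-1/2}$ in directions transverse to $\ker\ell$, but it does not exclude a slower relaxation.
\end{remark}

\appendix
\section{Examples of generic solitons}

This appendix contains the proof of Proposition \ref{pr:examples}. The existence argument in (a) is that of
\cite{MA}; related spectral results are in \cite{PSak,MY}.

(a) With $\phi_\om=\om^{1/(2p)}\psi$, the stationary equation is $\psi-\psi^{2p+1}=\om^{-1}\De\psi$. The implicit
function theorem in $e^{-|n|}l^\infty$ gives a solution $\psi=\de_{n,0}+O(\om^{-1})$ which is smooth in $\om^{-1}$. Hence
$\pa_\om\|\phi_\om\|_{l^2}^2>0$ for large $\om$. For $n\ne0$ we have $\cV_n=O(\om^{-1}e^{-2|n|})$. The block of $\cH$ at the
site $n=0$ is
$$
\cH_{00}=p\om\begin{pmatrix}-1&-1\\1&1\end{pmatrix}+O(1).
$$
The displayed matrix is nilpotent, so $(\cH_{00}-\la)^{-1}=O(\om^{-1})$ for $|\la|\ge\om/2$. The Schur complement of this
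block is $\si_3(-\De_D+\om)-\la+Q(\la)$. Here $\De_D$ is the Laplacian on $\mathbb Z\setminus\{0\}$ with the Dirichlet
condition at $0$, and $\|Q(\la)\|_{B(-2,2)}\lesssim\om^{-1}$. For $1\le m\le n$ and ${\rm Im}\,k\ge0$, the kernel of
$(-\De_D-E(k))^{-1}$ is $e^{ikn}\sin(km)/\sin k$, and its modulus is at most $m$. So the Dirichlet resolvent is
bounded in $B(2,-2)$, uniformly in the spectral parameter. By the Neumann series, $\cH$ has no spectrum outside
the bands in $|\la|\ge\om/2$, and its resolvent is bounded there in $B(2,-2)$.

As $\om\to\infty$, the operator $\om^{-1}\cH$ converges in norm to the direct sum of a nilpotent $2\times2$ block and
$\si_3$. The Riesz projection of $\cH$ for $|\la|<\om/2$ thus has rank two, and its range is the known generalized
kernel.

(b) Let $-\om_*$ be the eigenvalue and $\phi_*$ its normalized eigenfunction. The bifurcating branch \cite{KPS}
has the form $\phi=s\phi_*+O(s^{2p+1})$, $\om=\om_*\pm cs^{2p}+O(s^{4p})$, and is smooth in $s$. Hence
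$\pa_\om\|\phi_\om\|^2_{l^2}\ne0$ for small $s>0$. In the absence of resonances, the resolvent of $-\De+V$ is bounded
in $B(3,-3)$ near $[0,4]$, see \cite{PS,CT}. The operator $\cH$ differs from $\si_3(-\De+V+\om)$ by a small,
exponentially decaying potential. The Neumann series gives the resolvent bound near the bands. By norm
perturbation, the rest of the spectrum lies near $0$ and has total multiplicity two. It therefore reduces to the
known generalized kernel. \qed

\section{A Gronwall lemma for Young integrals}

The following lemma is used in the proof of Proposition \ref{pr:apriori}. Its proof is the classical argument of
Young \cite{Young}.

\renewcommand{\thelemma}{B}
\begin{lemma}
\label{le:young}
Let $\dot W=\cA(t)W+S(t)$ on $[1,T]$ in a real Banach space, where $S$ and the bounded operators $\cA$ depend
continuously on $t$. Suppose that
$$
\Big\|\int_I\cA\,ds\Big\|\le\epsilon\,\tau^{2/3},\qquad\Big\|\int_IS\,ds\Big\|\le Bt^\de\tau^{2/3}
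$$
for all intervals $I\subset[t,2t]\cap[1,T]$ of length $\tau t$. If $\epsilon$ is small in terms of $\de$, then
$\|W(t)\|\le C_\de(\|W(1)\|+B)t^\de$.
\end{lemma}

\begin{proof}
Fix $t$. Let $K<\infty$ be the best constant in $\|W(s')-W(s)\|\le K(|s'-s|/t)^{2/3}$ on $[t,2t]\cap[1,T]$. Divide
$I$ into $2^j$ equal intervals $I'$ and form the sum $\sum_{I'}\big(\int_{I'}\cA\,ds\big)W(\min I')$. These sums converge
to $\int_I\cA W\,ds$, and two consecutive ones differ by at most $2^j\epsilon K(2^{-j}\tau)^{4/3}$. Therefore
$$
\Big\|\int_I\cA W\,ds\Big\|\le\epsilon\,\tau^{2/3}\big(\|W(t)\|+CK\big).
$$
The equation gives $K\le\epsilon(\|W(t)\|+CK)+Bt^\de$. For small $\epsilon$ we conclude that
$\|W(s)\|\le(1+2\epsilon)\|W(t)\|+2Bt^\de$ for $t\le s\le\min(2t,T)$. If $1+2\epsilon\le2^{\de/2}$, iteration over
$t=1,2,4,\dots$ completes the proof.
\end{proof}

\section{Pointwise estimates in the quintic case}

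It remains to prove Lemma \ref{le:quintic}. By reflection we may assume that $u$ is supported on $n\ge0$. We may
also assume that $t\ge2$, and we use the variables of Section 4. Then
$$
u_n=\frac1{2\pi}\int e^{i\varphi}f\,d\xi,\qquad\varphi'(\xi)=n-2t+4t\sin^2(\xi/2).
$$
For $n\ge4t$ we have $\varphi'\ge n/2$, and one integration by parts gives $|u_n|\lesssim\ve t^\de/n$. For
$-1\le n\le4t$ put $\la=\la_n=(|n-2t|/t+t^{-2/3})^{1/2}$. We claim that
\begin{equation}
\label{pointwise}
|u_n|+\la^{-1}|u_{n\pm1}-u_n|\lesssim\ve(t\la)^{-1/2}.
\end{equation}
Split the circle smoothly into the piece $|\xi|\ll\la$, to which we assign $\mu=\la$, the dyadic pieces
$|\xi|\sim\mu\gtrsim\la$ with $|\xi|\le\frac{3\pi}4$, and the piece $|\xi|\ge\frac{2\pi}3$, to which we assign $\mu=1$. Taking a
difference in $n$ produces a factor $O(\mu)$ on each piece. The dyadic pieces with $\mu\sim\la$ contribute
$O(\ve(t\la)^{-1/2})$ by \eqref{vdc}. If $\la\sim t^{-1/3}$, so does the first piece, by its length. On all other
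pieces $|\varphi'|\gtrsim t\mu^2$, and one integration by parts gives the bound
$$
\ve(t\mu^2)^{-1}(1+\mu^{1/2}t^\de)\lesssim\ve t^{-5/6}\mu^{-3/2}\le\ve(t\la)^{-1/2}(\la/\mu)^{3/2}.
$$
Summation in $\mu$ proves \eqref{pointwise}.

The first two bounds of the lemma follow, because $\la_n\ge t^{-1/3}$ and
$\sum_{n\le4t}(t\la_n)^{-5/2}\lesssim t^{-4/3}$, the sum being over $n\ge-1$. For the third one, note that
$J=n-2t-t\De$ in the present variables. Let $U_n=\max_{|j-n|\le1}|u_j|$. Since $N$ vanishes to fifth order, the
Taylor formula and $t\De u=(n-2t)u-Ju$ give
$$
|(JN(u))_n|\lesssim U_n^4|(Ju)_n|+|n-2t|U_n^5+tU_n^3\sum_\pm|u_{n\pm1}-u_n|^2 .
$$
The first term is $O(\ve^5t^{-4/3+\de})$ in $l^2$. For $-1\le n\le4t$, the other two are $O(\ve^5t^{-3/2}\la_n^{-1/2})$ by
\eqref{pointwise}, and $\sum\la_n^{-1}\lesssim t$ over this range. For $n>4t$ they are $O(\ve^5t^{5\de}n^{-4})$. Their $l^2$
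norm is therefore $O(\ve^5t^{-1})$. \qed

\begin{thebibliography}{99}

\bibitem{Bam} D. Bambusi, Asymptotic stability of breathers in some Hamiltonian networks of weakly coupled
oscillators, Comm. Math. Phys. {\bf 324} (2013), 515--547.

\bibitem{BP} V.S. Buslaev and G.S. Perelman, Scattering for the nonlinear Schr\"odinger equation: states close to a
soliton, St. Petersburg Math. J. {\bf 4} (1993), 1111--1142.

\bibitem{CG} C. Collot and P. Germain, Asymptotic stability of solitary waves for one dimensional nonlinear
Schr\"odinger equations, arXiv:2306.03668.

\bibitem{CMM} R. C\^ote, Y. Martel, and F. Merle, Construction of multi-soliton solutions for the
$L^2$-supercritical gKdV and NLS equations, Rev. Mat. Iberoam. {\bf 27} (2011), 273--302.

\bibitem{CT} S. Cuccagna and M. Tarulli, On asymptotic stability of standing waves of discrete Schr\"odinger
equation in $\mathbb Z$, SIAM J. Math. Anal. {\bf 41} (2009), 861--885.

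\bibitem{GMS} P. Germain, N. Masmoudi, and J. Shatah, Global solutions for 3D quadratic Schr\"odinger equations,
Int. Math. Res. Not. (2009), 414--432.

\bibitem{GPR} P. Germain, F. Pusateri, and F. Rousset, Asymptotic stability of solitons for mKdV, Adv. Math.
{\bf 299} (2016), 272--330.

\bibitem{Gub} M. Gubinelli, Rough solutions for the periodic Korteweg--de Vries equation, Commun. Pure Appl. Anal.
{\bf 11} (2012), 709--733.

\bibitem{HN} N. Hayashi and P.I. Naumkin, Asymptotics for large time of solutions to the nonlinear Schr\"odinger and
Hartree equations, Amer. J. Math. {\bf 120} (1998), 369--389.

\bibitem{HN2} N. Hayashi and P.I. Naumkin, Large time behavior of solutions for the modified Korteweg--de Vries
equation, Int. Math. Res. Not. (1999), 395--418.

\bibitem{KPS} P.G. Kevrekidis, D.E. Pelinovsky, and A. Stefanov, Asymptotic stability of small bound states in the
discrete nonlinear Schr\"odinger equation, SIAM J. Math. Anal. {\bf 41} (2009), 2010--2030.

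\bibitem{KKK} A.I. Komech, E.A. Kopylova, and M. Kunze, Dispersive estimates for 1D discrete Schr\"odinger and
Klein--Gordon equations, Appl. Anal. {\bf 85} (2006), 1487--1508.

\bibitem{Li} Y. Li, Asymptotic stability of solitary waves for the 1D focusing cubic Schr\"odinger equation,
arXiv:2510.17763.

\bibitem{LL} Y. Li and J. L\"uhrmann, Asymptotic stability of solitary waves for the 1D focusing cubic Schr\"odinger
equation under even perturbations, arXiv:2408.15427.

\bibitem{MA} R.S. MacKay and S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of
weakly coupled oscillators, Nonlinearity {\bf 7} (1994), 1623--1643.

\bibitem{MY} M. Maeda and M. Yoneda, Asymptotic stability of soliton for discrete nonlinear Schr\"odinger equation on
one-dimensional lattice, arXiv:2112.00998.

\bibitem{MiPa} A. Mielke and C. Patz, Dispersive stability of infinite-dimensional Hamiltonian systems on lattices,
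Appl. Anal. {\bf 89} (2010), 1493--1512.

\bibitem{MP} T. Mizumachi and D.E. Pelinovsky, On the asymptotic stability of localized modes in the discrete nonlinear
Schr\"odinger equation, Discrete Contin. Dyn. Syst. Ser. S {\bf 5} (2012), 971--987.

\bibitem{PSak} D.E. Pelinovsky and A. Sakovich, Internal modes of discrete solitons near the anti-continuum limit of the
dNLS equation, Physica D {\bf 240} (2011), 265--281.

\bibitem{PS} D.E. Pelinovsky and A. Stefanov, On the spectral theory and dispersive estimates for a discrete
Schr\"odinger equation in one dimension, J. Math. Phys. {\bf 49} (2008), 113501.

\bibitem{SK} A. Stefanov and P.G. Kevrekidis, Asymptotic behaviour of small solutions for the discrete nonlinear
Schr\"odinger and Klein--Gordon equations, Nonlinearity {\bf 18} (2005), 1841--1857.

\bibitem{Stein} E.M. Stein, {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals},
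Princeton University Press, 1993.

\bibitem{St} G. Stewart, Asymptotics for small data solutions of the Ablowitz--Ladik equation, arXiv:2303.10496.

\bibitem{Young} L.C. Young, An inequality of the H\"older type, connected with Stieltjes integration, Acta Math.
{\bf 67} (1936), 251--282.

\end{thebibliography}

\end{document}
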